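\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title{On empty hexagons in point sets with collinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{empty hexagon} in a set $S\subseteq\R^2$ is a strictly convex hexagon with vertices in $S$ that contains no further point of $S$, not even on its boundary.

We prove that, for every $\ell$, each sufficiently large finite set in the plane contains $\ell$ collinear points or an empty hexagon. This solves a problem of Abel et al.\ (2009), for which only the general position case $\ell=3$ was known.

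It follows that every infinite discrete planar set with Helly number at most $5$, such as $\mathbb{Z}^2$ or $\{2^n\colon n\in\mathbb{N}_0\}^2$, has arbitrarily many points on a line. The number $5$ is best possible for large discrete sets.
\end{abstract}

\section{Introduction}

The \emph{empty hexagon theorem} of Gerken~\cite{gerken} and Nicol\'as~\cite{nicolas} says that every large enough finite planar set with no three collinear points spans an empty hexagon. Here, a convex polygon is \emph{empty in $S$} if its vertices lie in $S$ and no other point of $S$ lies in its interior or on its boundary. The theorem completed the answer to a question of Erd\H{o}s, after Harborth~\cite{harborth} had found empty pentagons and Horton~\cite{horton} had built arbitrarily large sets with no empty heptagon. Heule and Scheucher~\cite{heule} showed that $30$ points suffice.

Empty polygons also govern Helly-type theorems with restricted intersection points. The \emph{Helly number} $H(S)$ of $S\subseteq\R^2$ is the least $N$ such that a finite family of convex sets has a common point in $S$ whenever all its subfamilies of size at most $N$ do. We call $S$ \emph{discrete} if its bounded subsets are finite.

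\begin{proposition}[\cite{hoffman}]
\label{prop-hoffman}
For a discrete set $S\subseteq\R^2$, the number $H(S)$ is the supremum of the numbers of vertices of the polygons that are empty in $S$.
\end{proposition}

Without general position, the empty hexagon theorem fails. Doignon's theorem~\cite{doignon} gives $H(\mathbb{Z}^2)=4$, and Ambrus, Balko, Frankl, Jung, and Nasz\'odi~\cite{ambrus} proved that the \emph{exponential lattice} $L(\alpha)=\{\alpha^n\colon n\in\mathbb{N}_0\}^2$ has Helly number $5$ for every $\alpha\geq2$. These sets contain infinitely many collinear points. The same authors showed that exact alignments matter: the Fibonacci grid is asymptotic to a scaled exponential lattice, yet its Helly number is infinite.

One may therefore ask whether long lines are the only obstruction to an empty hexagon. Abel et al.~\cite{abel} proved the corresponding statement for pentagons and left the following question open.

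\begin{problem}[Abel et al., \cite{abel}]
\label{prob-abel}
For which $\ell$ does every sufficiently large finite set in the plane contain $\ell$ collinear points or an empty hexagon?
\end{problem}

Neither of the usual reductions to general position applies. Points discarded when passing to a subset may fill the hexagon, and a hexagon found after a perturbation may degenerate. Bar\'at et al.~\cite{barat} showed that $328\ell^2$ points suffice for pentagons, and Leuchtner, Nicol\'as, and Suk~\cite{leuchtner} also discuss the problem. To our knowledge, no case with $\ell\geq4$ has been settled in the literature. The closest progress concerns a weaker conclusion. Bonnet~\cite{bonnet} proved that large sets with no four collinear points contain six pairwise visible points, and Cambie~\cite{cambie} reduced the required size to $880$; see also~\cite{bhattacharya}.

In this paper, we solve Problem~\ref{prob-abel} for all $\ell$.

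\section{Our results}

Our main result is the following.

\begin{theorem}
\label{thm-main}
For every positive integer $\ell$, there is an integer $n(\ell)$ such that every finite set of at least $n(\ell)$ points in the plane contains $\ell$ collinear points or an empty hexagon.
\end{theorem}

By Horton's construction, the hexagon cannot be replaced by a larger polygon. Our proof does not use the empty hexagon theorem. It relies on compactness and gives no explicit bound on $n(\ell)$.

Applying Theorem~\ref{thm-main} to the points of $S$ in a large disc and using Proposition~\ref{prop-hoffman}, we see that the long lines in $\mathbb{Z}^2$ and $L(2)$ are unavoidable.

\begin{corollary}
\label{cor-helly}
If a discrete set $S\subseteq\R^2$ has at least $n(\ell)$ points and no $\ell$ of them are collinear, then $H(S)\geq6$.
\end{corollary}

Equality holds for large Horton sets. As observed in~\cite{abel}, a solution of Problem~\ref{prob-abel} also bears on a conjecture of K\'ara, P\'or, and Wood~\cite{kara}, because the vertices of an empty polygon see each other. Thus the qualitative statement of~\cite{bonnet,cambie} extends from $\ell=4$ to every $\ell$.

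The proof has a parallel in the mechanism behind the large empty polygons of~\cite{ambrus}. There, the vertices are best approximations to a line. They lie in a thin strip, the other points stay away from them, and they are \emph{not} collinear, so they have to bend. We show that a weak form of this situation cannot be avoided in any large set. The first step is that thinness alone forces a hexagon.

\begin{theorem}
\label{thm-strips}
For every positive integer $\ell$, there are $N\in\mathbb{N}$ and $\eps\in(0,1/2)$ with the following property. If a finite set $X$ lies in the union of the strips $\{|y|<\eps\}$ and $\{|y-1|<\eps\}$ and has at least $N$ points in each of them, then $X$ contains $\ell$ collinear points or an empty hexagon.
\end{theorem}

The second step produces such strips, up to a projective map, by repeatedly choosing a nearest point and applying a diagonal rescaling. This step adapts the argument by which Solan, Solomon, and Weiss~\cite{ssw} answered Gowers' question on Danzer sets. Their volume assumption is replaced by Theorem~\ref{thm-strips} and a normalization theorem of Forster~\cite{forster}. The grids in the first step are modelled on the mutually avoiding sets of Aronov et al.~\cite{aronov}. The idea of finding them by counting obstructing pairs goes back to Pach, Rubin, and Tardos~\cite{prt}.

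\subsubsection*{Open problems}
The square grid shows that $n(\ell)>(\ell-1)^2$. It would be good to have any explicit upper bound, and in particular to know whether $n(\ell)$ is polynomial in $\ell$, as it is for pentagons. One can also ask for more structure. Does every discrete set with Helly number at most $5$ that is not covered by finitely many lines contain a projective image of a large Cartesian product?

\section{Proof of Theorem~\ref{thm-strips}}

From now on we fix $\ell\geq3$, as smaller values are trivial. A finite set is \emph{free} if it contains neither $\ell$ collinear points nor an empty hexagon. An \emph{island} of $X$ is the intersection of $X$ with a convex set. Islands of free sets are free, and so are affine images of free sets under invertible maps.

We write $p=(x(p),y(p))$ and call $y(p)$ the \emph{height} of $p$. A point is \emph{left} of a non-horizontal line $L$ if its $x$-coordinate is smaller than that of the point of $L$ at the same height. \emph{Right} is defined in the same way. For a finite set $T$, let $T(L)$ be the set of its points that are left of $L$.

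\subsection{Grids}

Let $Z$ be a finite set whose points have distinct heights. A \emph{band} of $Z$ is a set of points that are consecutive in the order by height. Bands $P$ and $Q$ are \emph{adjacent} if $P$ lies below $Q$ and $P\cup Q$ is a band.

An \emph{$m$-grid} in $Z$ consists of adjacent bands $P,Q$ and points $p_1,\dots,p_m\in P$ and $q_1,\dots,q_m\in Q$ such that the lines $L_{ij}=\overline{p_iq_j}$ satisfy the following conditions.
\begin{enumerate}[(G1)]
\item The point $p_{i'}$ is left of $L_{ij}$ if $i'<i$ and right of $L_{ij}$ if $i'>i$. The point $q_{j'}$ is left of $L_{ij}$ if $j'<j$ and right of $L_{ij}$ if $j'>j$.
\item Every other point of $P\cup Q$ is left of all the lines $L_{ij}$ or right of all of them.
\end{enumerate}

\begin{lemma}
\label{lem-hexagon}
If $Z$ has a $(5\ell+1)$-grid, then $Z$ is not free.
\end{lemma}
\begin{proof}
Let $m=5\ell+1$ and assume that $Z$ has no $\ell$ collinear points. For $i\leq i'$ and $j\leq j'$, the set $\{p_i,\dots,p_{i'},q_j,\dots,q_{j'}\}$ is an island of $Z$. Indeed, it lies weakly right of $L_{ij}$ and weakly left of $L_{i'j'}$, while every other point of $P\cup Q$ is strictly left of $L_{ij}$ or strictly right of $L_{i'j'}$. The points outside $P\cup Q$ are excluded by their heights.

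Let $1<i<m$. By (G1), the points $q_1,\dots,q_m$ lie strictly on one side of $\overline{p_{i-1}p_{i+1}}$. We call $p_i$ \emph{outer} if it lies strictly on the other side. Outer points $q_j$ are defined symmetrically.

Suppose that some $p_i$ and some $q_j$ are outer, and consider the island
\[V=\{p_{i-1},p_i,p_{i+1},q_{j-1},q_j,q_{j+1}\}.\]
The lines $L_{i-1,j-1}$ and $L_{i+1,j+1}$ support $V$ and contain only two of its points each, so these four points are vertices of the convex hull of $V$. The point $p_i$ is the only point of $V$ on its side of $\overline{p_{i-1}p_{i+1}}$, so it is a vertex too. The same holds for $q_j$. Hence $V$ spans an empty hexagon.

By symmetry, we may now assume that no $p_i$ is outer. The set $\{p_1,\dots,p_m,q_1\}$ is an island with highest point $q_1$, so $\{p_1,\dots,p_m\}$ is an island. Translate $q_1$ to the origin and apply the projective map $(x,y)\mapsto(-x/y,-1/y)$ to the lower halfplane. It turns rays from $q_1$ into vertical lines, with the points farther from $q_1$ placed lower. The images of $p_1,\dots,p_m$ have increasing $x$-coordinates. As none of the points is outer, the piecewise linear function through the images is concave.

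Choose the six points $p_1,p_{1+\ell},\dots,p_{1+5\ell}$. Since no $\ell$ points are collinear, the function is not affine between any two chosen points. It therefore lies strictly above the open chord joining them. It follows that the chosen points are the vertices of a convex hexagon and that the remaining points $p_i$ lie outside it. This hexagon is empty in $Z$.
\end{proof}

Next, we remove the collinearities. Put $k=7\ell+1$.

\begin{lemma}
\label{lem-perturb}
Let $Z$ be a free set with distinct heights. Move its points horizontally to obtain a set $Z'$ with no three collinear points, in such a way that every non-collinear triple keeps its orientation. Then $Z'$ has no $k$-grid.
\end{lemma}
\begin{proof}
Suppose that $Z'$ has a $k$-grid. The corresponding points of $Z$ satisfy (G1) and (G2) with ``weakly left'' and ``weakly right''. We work in $Z$ and claim that, for $\ell<i,j\leq k-\ell$, the line $L_{ij}$ contains no third point of $P\cup Q$.

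Suppose that $r\in P\setminus\{p_i\}$ lies on $L_{ij}$; the case $r\in Q$ is symmetric. The lines $L_{i1},\dots,L_{ik}$ pass through $p_i$, and $y(r)\neq y(p_i)$. By (G1), those with second index less than $j$ pass weakly on one side of $r$, and those with second index greater than $j$ pass weakly on the other side. On the other hand, (G1) and (G2) show that $r$ is weakly on the same side of all $k$ lines. Hence all the lines of one of the two groups contain $r$, and so they coincide with $L_{ij}$. Each group has at least $\ell$ members, so $Z$ has $\ell$ collinear points. This proves the claim.

Thus (G1) and (G2) hold strictly in $Z$ for the $5\ell+1$ middle indices, which contradicts Lemma~\ref{lem-hexagon}.
\end{proof}

In the next two lemmas, $Z$ has distinct heights and no three collinear points. The first lemma is a standard fact about generalized ham-sandwich cuts; see~\cite{steiger}.

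\begin{lemma}
\label{lem-ranks}
Let $P,Q\subseteq Z$, with $P$ below $Q$. The map $L\mapsto(|P(L)|,|Q(L)|)$ is a bijection from the set of lines joining a point of $P$ to a point of $Q$ onto $\{0,\dots,|P|-1\}\times\{0,\dots,|Q|-1\}$.
\end{lemma}
\begin{proof}
Two distinct such lines $L,L'$ meet at most once. So one of them, say $L$, is strictly left of the other over the whole range of heights of $P$, or over that of $Q$. In the first case, $P(L')$ contains $P(L)$ and also the point of $P$ on $L$. The second case is the same with $Q$. Hence the map is injective, and both sets have $|P||Q|$ elements.
\end{proof}

We order the lines through a point by their slopes $dx/dy$. For adjacent bands $P,Q$, let $G(P,Q)$ be the graph whose vertices are the lines spanned by $P\cup Q$. Two of them are joined if they pass through the same point of $P\cup Q$ and are consecutive in its order. All degrees are at most $4$. A vertex is \emph{mixed} if it joins $P$ to $Q$, and \emph{pure} otherwise.

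\begin{lemma}
\label{lem-pure}
If $Z$ has no $k$-grid, then all but at most $k(|P|+|Q|)$ mixed lines are within distance $2k$ of a pure line in $G(P,Q)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-ranks}, all but at most $k(|P|+|Q|)$ mixed lines $L$ satisfy $u=|P(L)|\leq|P|-k$ and $v=|Q(L)|\leq|Q|-k$. Take such a line and suppose that all lines within distance $2k$ of it are mixed. For $1\leq i,j\leq k$, let $L_{ij}$ be the mixed line that corresponds to $(u+i-1,v+j-1)$.

For $i<k$, some point of $P$ is right of $L_{ij}$. Rotate $L_{ij}$ about its point in $Q$, moving its lower part to the right, until it hits another point of $P\cup Q$. We reach a neighbour of $L_{ij}$. If this neighbour is mixed, then the set of points of $P\cup Q$ on the left has changed only by gaining the point of $P$ on $L_{ij}$. So the neighbour is $L_{i+1,j}$. In the same way, a rotation about the point in $P$ leads to $L_{i,j+1}$ for $j<k$. By induction on $i+j$, the line $L_{ij}$ is within distance $i+j-2$ of $L$, and all these neighbours are indeed mixed.

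Consequently, $L_{ij}=\overline{p_iq_j}$ for some $p_1,\dots,p_k\in P$ and $q_1,\dots,q_k\in Q$. Moreover, the points of $P\cup Q$ left of $L_{ij}$ are those left of $L$ together with $p_1,\dots,p_{i-1},q_1,\dots,q_{j-1}$. This is a $k$-grid, a contradiction.
\end{proof}

\subsection{Passing to a limit}

Suppose that Theorem~\ref{thm-strips} is false. Then, for every $n\geq3$, some free set lies in the strips $\{|y|<1/n\}$ and $\{|y-1|<1/n\}$ and has at least $n$ points in each. A small shear makes the heights distinct. By deleting the lowest and the highest points, we pass to an island with exactly $n$ points in each strip. We then perturb it as in Lemma~\ref{lem-perturb}.

This gives a set $Z_n=A_n\cup B_n$ with distinct heights, no three collinear points, and no $k$-grid. Here $A_n$ is the lower part, $B_n$ is the upper part, and $|A_n|=|B_n|=n$. The \emph{position} of a line $L$ spanned by $Z_n$ is
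\[\pi(L)=\frac1n\bigl(|A_n(L)|,|B_n(L)|\bigr)\in[0,1]^2.\]
As a line rotates about $p\in Z_n$, a point $r$ changes sides only at $\overline{pr}$. We thus have the following.
\begin{enumerate}
\item[(M)] Let $L$ and $L'$ be spanned lines through $p$. Then $|A_n(L)|$ and $|A_n(L')|$ differ by at most the number of lines $\overline{pa}$ with $a\in A_n\setminus\{p\}$ that lie between $L$ and $L'$, both included. The same holds for $B_n$.
\end{enumerate}

A \emph{range} is an interval $I=(a,b]\subseteq(0,2]$ with dyadic rational endpoints. Number the points of $Z_n$ from bottom to top by $1,\dots,2n$, and let $Z_n[I]$ be the band of points whose number lies in $nI$. The ranges $A=(0,1]$ and $B=(1,2]$ give $A_n$ and $B_n$. For ranges $I,J$, define the measure
\[\mu^n_{I,J}=\frac1{n^2}\sum_{p\in Z_n[I]}\ \sum_{q\in Z_n[J]\setminus\{p\}}\delta_{\pi(\overline{pq})}.\]
There are countably many ranges. So, after passing to a subsequence, each $\mu^n_{I,J}$ converges weakly to a measure $\mu_{I,J}$ of total mass $|I||J|$. These measures are symmetric in $I,J$ and additive in each argument. By Lemma~\ref{lem-ranks}, $\mu_{A,B}$ is the Lebesgue measure on $[0,1]^2$.

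Let $D_z(I,J)$ be the density at $z$ of the absolutely continuous part of $\mu_{I,J}$. Almost every $z\in(0,1)^2$ is, for all $I$ and $J$, a Lebesgue point of this density at which the singular part has derivative zero~\cite[Chapter~7]{rudin}. At such a point,
\begin{equation}
\label{eq-density}
\frac{\mu_{I,J}(R)}{\area(R)}\longrightarrow D_z(I,J)<\infty
\end{equation}
along every sequence of open or closed rectangles $R$ that lie in shrinking squares centred at $z$ and occupy at least a fixed fraction of these squares.

Let $\mathcal{D}_m$ be the partition of $(0,2]$ into ranges of length $2^{-m}$. The sum $\sum_{I\in\mathcal{D}_m}D_z(I,I)$ is non-increasing in $m$, and its integral over $z$ is at most $2^{1-m}$. Hence, for almost every $z$,
\begin{equation}
\label{eq-diagonal}
\lim_{m\to\infty}\sum_{I\in\mathcal{D}_m}D_z(I,I)=0.
\end{equation}
We fix a point $z$ satisfying \eqref{eq-density} and \eqref{eq-diagonal} and write $D=D_z$. The function $D$ is non-negative, symmetric, and additive in each argument, and $D(A,B)=1$.

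\subsection{Three estimates}

The first estimate expresses the absence of grids. Let $C=5^{2k}$.

\begin{lemma}
\label{lem-adjacent}
If $I=(a,b]$ and $J=(b,c]$ are ranges, then $D(I,J)\leq C\bigl(D(I,I)+D(J,J)\bigr)$.
\end{lemma}
\begin{proof}
Fix $\gamma>0$ and consider the graph $G(Z_n[I],Z_n[J])$. Call an edge \emph{long} if the positions of its ends differ by more than $\gamma$ in some coordinate. The edges belonging to a point $p$ correspond to closed intervals of slopes. These intervals cover each of the fewer than $2n$ lines of $Z_n$ through $p$ at most twice. By (M), a long edge covers more than $\gamma n$ of these lines. So there are at most $8n/\gamma$ long edges in total.

A ball of radius $2k$ in the graph has at most $C$ vertices. By Lemma~\ref{lem-pure}, all but $O(n)$ mixed lines are therefore joined to a pure line by a path with at most $2k$ edges, none of them long. Each pure line serves at most $C$ mixed lines in this way.

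Let $R$ be an open square, and let $R_\gamma$ be the closed square obtained by moving each side outwards by $2k\gamma$. We have shown that
\[\mu^n_{I,J}(R)\leq C\bigl(\mu^n_{I,I}(R_\gamma)+\mu^n_{J,J}(R_\gamma)\bigr)+O(1/n).\]
Letting $n\to\infty$ and then $\gamma\to0$ gives $\mu_{I,J}(R)\leq C(\mu_{I,I}(\overline R)+\mu_{J,J}(\overline R))$. It remains to shrink $R$ to $z$ and use~\eqref{eq-density}.
\end{proof}

\begin{lemma}
\label{lem-product}
If $I$ is a range contained in $A$ or in $B$, then $D(I,I)\leq324\,D(I,A)D(I,B)$.
\end{lemma}
\begin{proof}
By symmetry, let $I\subseteq B$. Let $R$ be a small open rectangle centred at $z$, of width $w$ and height $h$. Let $R^*\subset(0,1)^2$ be the concentric closed rectangle with sides $3w$ and $3h$. Denote by $T_n$ the set of points of $Z_n[I]$ that lie on a spanned line with position in $R$. Clearly, $n^2\mu^n_{I,I}(R)\leq|T_n|^2$.

Let $p\in T_n$. Some spanned line $L$ through $p$ has $A_n(L)=\emptyset$, and so its position is outside $R^*$. Start at a line through $p$ with position in $R$ and rotate it towards $L$ until we first reach a spanned line with position outside $R^*$. The first coordinate of the position has changed by at least $w$, or the second by at least $h$. By (M), at least $wn-1$ lines from $p$ to $A_n$, or at least $hn-1$ lines from $p$ to $B_n$, have position in $R^*$. Therefore,
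\[|T_n|\leq\frac{n^2\mu^n_{I,A}(R^*)}{wn-1}+\frac{n^2\mu^n_{I,B}(R^*)}{hn-1},\]
and in the limit
\[\mu_{I,I}(R)\leq\left(\frac{\mu_{I,A}(R^*)}{w}+\frac{\mu_{I,B}(R^*)}{h}\right)^2.\]
Set $h=\kappa w$ with a fixed $\kappa>0$ and let $w\to0$. By~\eqref{eq-density},
\[D(I,I)\leq81\left(\sqrt\kappa\,D(I,A)+D(I,B)/\sqrt\kappa\right)^2.\]
Taking the infimum over $\kappa$ finishes the proof.
\end{proof}

The last estimate is the only place where the strips need to be thin.

\begin{lemma}
\label{lem-zero}
We have $D(A,A)=0$ or $D(B,B)=0$.
\end{lemma}
\begin{proof}
Suppose that both numbers are positive. By additivity and~\eqref{eq-diagonal}, there are disjoint ranges $I,J\subseteq A$, disjoint ranges $I',J'\subseteq B$, and $\eta\in(0,1/2)$ with
\begin{equation}
\label{eq-eta}
D(I,J)>4\eta\quad\text{and}\quad D(I',J')>4\eta.
\end{equation}
Let $\Sigma\subset(0,1)^2$ be a closed square centred at $z$ with side $\sigma$. We will find an open rectangle $R\subset\Sigma$ such that $\area(R)\geq\eta\sigma^2$ and
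\begin{equation}
\label{eq-column}
\mu_{I,J}(R)\leq4\eta\area(R)\quad\text{or}\quad\mu_{I',J'}(R)\leq4\eta\area(R).
\end{equation}
For small $\sigma$, this contradicts \eqref{eq-density} and \eqref{eq-eta}.

Let $\Lambda_n$ be the set of lines spanned by $Z_n$ with position in $\Sigma$. For large $n$, it contains at least two lines. For $L\in\Lambda_n$, let $s(L)$ and $t(L)$ be the $x$-coordinates of the points of $L$ at heights $0$ and $1$. Let $w_n$ and $h_n$ be the diameters of the sets $s(\Lambda_n)$ and $t(\Lambda_n)$. We pass to a subsequence on which $w_n\geq h_n$, and hence $w_n>0$. If there is no such subsequence, we exchange the roles of the two strips and obtain the second alternative in~\eqref{eq-column}.

A point $a\in A_n$ is left of $L$ exactly when
\[\frac{x(a)-y(a)t(L)}{1-y(a)}<s(L).\]
Let $u(a)$ be the value of the left side for one fixed line of $\Lambda_n$. Since $|y(a)|<1/n$, its value for any other line of $\Lambda_n$ differs from $u(a)$ by at most $\delta=2w_n/n$. Put $U(s)=\{a\in A_n\colon u(a)<s\}$. Then
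\begin{equation}
\label{eq-sandwich}
U(s(L)-\delta)\subseteq A_n(L)\subseteq U(s(L)+\delta)\quad\text{for all }L\in\Lambda_n.
\end{equation}

Let $s_-$ and $s_+$ be the minimum and the maximum of $s(\Lambda_n)$. By~\eqref{eq-sandwich}, for every $s\in[s_-+\delta,s_+-\delta]$, the number $|U(s)|/n$ lies in the projection $\Sigma_1$ of $\Sigma$ to the first axis. This interval of values $s$ has length $(n/2-2)\delta$. By the pigeonhole principle, it contains a point $s^*$ with
\[|U(s^*+2\delta)\setminus U(s^*-2\delta)|=o(n).\]
Let $U=U(s^*)$ and $L\in\Lambda_n$. If $|s(L)-s^*|\geq\delta$, then one of the sets $U$ and $A_n(L)$ contains the other, by~\eqref{eq-sandwich}. Otherwise, both sets lie between $U(s^*-2\delta)$ and $U(s^*+2\delta)$. Thus, uniformly in $L\in\Lambda_n$,
\begin{equation}
\label{eq-barrier}
|A_n(L)\mathbin{\triangle}U|\leq\bigl||A_n(L)|-|U|\bigr|+o(n).
\end{equation}

Along a further subsequence, $|U|/n$ tends to some $\xi\in\Sigma_1$. Let $R$ consist of the interior points of $\Sigma$ whose first coordinate differs from $\xi$ by less than $\eta\sigma$. Then $\area(R)\geq\eta\sigma^2$. Put $P=Z_n[I]$ and $Q=Z_n[J]$. If $\pi(L)\in R$, then \eqref{eq-barrier} shows that $|P(L)|$ and $|Q(L)|$ are within $(\eta\sigma+o(1))n$ of $|P\cap U|$ and $|Q\cap U|$, respectively. By Lemma~\ref{lem-ranks}, at most $(2\eta\sigma+o(1))^2n^2$ lines joining $P$ to $Q$ have this property. Since $R$ is open, we get $\mu_{I,J}(R)\leq4\eta^2\sigma^2\leq4\eta\area(R)$.
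\end{proof}

We now show that the three estimates are incompatible.

\begin{proof}[Proof of Theorem~\ref{thm-strips}]
By Lemma~\ref{lem-zero} and symmetry, we may assume that $D(A,A)=0$. For a dyadic rational $\tau\in[0,1]$, let $B_\tau=(1,1+\tau]$ and $\rho(\tau)=D(A,B_\tau)$. The function $\rho$ is non-decreasing, with $\rho(0)=0$ and $\rho(1)=1$.

For $\tau<\tau'$, put $I=A\cup B_\tau$ and $J=B_{\tau'}\setminus B_\tau$. Then $D(I,J)\geq D(A,J)=\rho(\tau')-\rho(\tau)$. Lemma~\ref{lem-product} gives
\[D(I,I)=2\rho(\tau)+D(B_\tau,B_\tau)\leq C'\rho(\tau),\]
where $C'=2+324D(B,B)$. By Lemma~\ref{lem-adjacent},
\begin{equation}
\label{eq-final}
\rho(\tau')-\rho(\tau)\leq C\bigl(C'\rho(\tau)+D(J,J)\bigr).
\end{equation}
Let $\rho_0$ be the infimum of the positive values of $\rho$.

First, assume that $\rho_0>0$. For every $m$, there are consecutive multiples $\tau<\tau'$ of $2^{-m}$ with $\rho(\tau)=0<\rho(\tau')$. Then $J\in\mathcal{D}_m$, and \eqref{eq-final} yields $\rho_0\leq C\,D(J,J)$. For large $m$, this contradicts~\eqref{eq-diagonal}.

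Now, assume that $\rho_0=0$. Choose $\tau_1>\tau_2>\cdots$ with $\rho(\tau_m)>0$ and $\rho(\tau_{m+1})/\rho(\tau_m)\to0$. The ranges $J_m=B_{\tau_m}\setminus B_{\tau_{m+1}}$ are disjoint and $D(B,B)$ is finite, so $D(J_m,B)\to0$. By Lemma~\ref{lem-product},
\[D(J_m,J_m)\leq324\,\rho(\tau_m)D(J_m,B)=o(\rho(\tau_m)).\]
Apply \eqref{eq-final} to $\tau_{m+1}<\tau_m$ and divide by $\rho(\tau_m)$. The left side tends to $1$ and the right side tends to $0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Let $\eps$ be the constant from Theorem~\ref{thm-strips}. We first note that a bounded number of points between the strips does no harm.

\begin{lemma}
\label{lem-dust}
For every $M\in\mathbb{N}_0$, there is $N_M$ such that no free set $X\subset\{-\eps<y<1+\eps\}$ has at least $N_M$ points in each of the strips $\{|y|<\eps\}$ and $\{|y-1|<\eps\}$ and at most $M$ points between them.
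\end{lemma}
\begin{proof}
The case $M=0$ is Theorem~\ref{thm-strips}. For $M\geq1$, let $N_M=2(N_{M-1}+\ell)$, and let $p\in X$ lie between the strips. Take a line through $p$ such that each of its closed halfplanes contains at least half of the points in the lower strip. One of these halfplanes also contains at least half of the points in the upper strip. Its interior cuts out an island that misses $p$ and has at least $N_{M-1}$ points in each strip. The lemma follows by induction.
\end{proof}

\subsection{Heavy points}

We identify $(x,y)\in\R^2$ with the unit vector in the direction $(x,y,1)$. The plane becomes the open upper hemisphere of $S^2$. A \emph{spherical free set} is obtained from a free set by applying an invertible linear map of $\R^3$ and normalizing the vectors.

Collinearity corresponds to linear dependence, and convex hulls correspond to positive hulls. Consider the part of a spherical free set in an open hemisphere, projected centrally to an affine plane. It follows that this projection is free, and hence so are its islands.

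Fix a countable base of the topology of $S^2$. A sequence $(Y_n)$ of spherical free sets is \emph{convergent} if, for every basic open set $U$, the numbers $|Y_n\cap U|$ are eventually constant or tend to infinity. Every sequence has a convergent subsequence. A point is \emph{heavy} for a convergent sequence if $|Y_n\cap U|\to\infty$ for each of its neighbourhoods $U$. The heavy points form a closed set. A compact set without heavy points has a neighbourhood in which the number of points of $Y_n$ is bounded.

\begin{lemma}
\label{lem-convex}
If $u$ and $v$ are distinct heavy points that are not antipodal, then every point of the shorter great circle arc $uv$ is heavy.
\end{lemma}
\begin{proof}
Suppose not. As the heavy points form a closed set, we can pass to a subarc and assume that $u$ and $v$ are the only heavy points of the arc. Project an open hemisphere containing $u$ and $v$ centrally to a plane, and choose affine coordinates with $u=(0,0)$ and $v=(0,1)$.

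The segment $\{0\}\times[\eps,1-\eps]$ has no heavy point. So there are $\delta>0$ and $M$ such that $[-\delta,\delta]\times[\eps,1-\eps]$ contains at most $M$ points of each $Y_n$. Since $u$ and $v$ are heavy, the islands cut out by $(-\delta,\delta)\times(-\eps,1+\eps)$ contradict Lemma~\ref{lem-dust} for large $n$.
\end{proof}

In what follows, a \emph{cone} is a non-empty open planar cone with apex at the origin. A sequence $(X_n)$ of free planar sets is \emph{surrounding} if, for every cone, the number of points of $X_n$ of norm at least $1$ in that cone tends to infinity. It is \emph{locally bounded} if every bounded region contains a bounded number of points of $X_n$. Note that a fixed invertible linear map preserves the conjunction of these two properties. Let $\Delta$ be the open disc with centre $(0,1/2)$ and radius $1/4$.

\begin{lemma}
\label{lem-local}
If $(X_n)$ is surrounding and $|X_n\cap\Delta|$ is bounded, then $(X_n)$ is locally bounded.
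\end{lemma}
\begin{proof}
Otherwise, some convergent subsequence has a heavy point $u$ in the plane. As the sequence is surrounding, compactness gives a heavy point on every ray from the origin. This point has norm at least $1$ or is the endpoint of the ray on the equator.

If $u$ is not the origin, apply Lemma~\ref{lem-convex} to $u$ and the heavy point on the opposite ray. So the origin is heavy in either case. Applying Lemma~\ref{lem-convex} along every ray, we see that the whole unit disc is heavy. This contradicts the assumption on $\Delta$.
\end{proof}

\subsection{Rescaling}

Suppose that Theorem~\ref{thm-main} is false, that is, there are arbitrarily large free sets. To get a first surrounding sequence, we use the following result.

\begin{theorem}[Forster~\cite{forster}]
\label{thm-forster}
Let $V\subset\R^3$ be a finite set of at least three vectors, any three of which are linearly independent. There is an invertible linear map $T$ such that the unit vectors $\hat v=Tv/\|Tv\|$ satisfy $\sum_{v\in V}\hat v\hat v^{\top}=\frac{|V|}3\,\mathrm{Id}$.
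\end{theorem}

\begin{lemma}
\label{lem-start}
There is a surrounding sequence with no points in the open unit disc.
\end{lemma}
\begin{proof}
Take free sets $X_n$ with $|X_n|\to\infty$, and let $V_n\subseteq X_n$ be a maximal subset with no three collinear points. The lines spanned by $V_n$ cover $X_n$, so $|X_n|\leq\ell|V_n|^2$ and $|V_n|\to\infty$. Apply Theorem~\ref{thm-forster} to $V_n$, and let $Y_n$ be the spherical free set obtained from the whole of $X_n$ by the resulting map.

Passing to a subsequence, we may assume that $(Y_n)$ is convergent and that the uniform probability measures on the images of $V_n$ converge weakly to a measure $\nu$. Then $\int vv^{\top}d\nu(v)=\frac13\mathrm{Id}$, so the support of $\nu$ contains three linearly independent vectors. All points of the support are heavy. By Lemma~\ref{lem-convex}, so is the entire spherical triangle spanned by these three vectors.

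Project the points of $Y_n$ in this triangle centrally to a plane. Place the origin at an interior point of the triangle that belongs to none of the resulting free sets. In every cone, the number of their points tends to infinity. Finally, dilate each set so that all its points have norm at least $1$.
\end{proof}

The next lemma follows the induction of Solan, Solomon, and Weiss~\cite{ssw}. A tiny cluster and its nearest point are almost collinear, so a diagonal map shrinks them to a tiny cluster with one more point.

\begin{lemma}
\label{lem-cluster}
For every $m\in\mathbb{N}_0$, there are a surrounding sequence $(X_n)$ with $X_n\cap\Delta=\emptyset$ and $m$-element subsets $C_n\subseteq X_n$ whose points tend to the origin.
\end{lemma}
\begin{proof}
The case $m=0$ is Lemma~\ref{lem-start}. Given a sequence for $m$, let $p_n$ be a point of $X_n\setminus C_n$ nearest to the origin. If $p_n$ tends to the origin along a subsequence, we add it to $C_n$ and are done.

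Otherwise, the norms $\|p_n\|$ are eventually bounded away from zero, and we divide $X_n$ by $\|p_n\|$. The points of $C_n$ still tend to the origin, and no other points lie in the open unit disc. The new sequence is therefore surrounding, and it is locally bounded by Lemma~\ref{lem-local}. After passing to a subsequence and applying a fixed rotation, we have $p_n\to(1,0)$.

Fix an integer $r\geq3$. The number of points of $X_n$ in $[-r,r]\times[0,1]$ is bounded, and the rectangles $[-r,r]\times[\eta/4,\eta]$ with $\eta=1,8^{-1},8^{-2},\dots$ are disjoint. So one of these rectangles misses $X_n$ for infinitely many $n$. For the corresponding $\eta$, put
\[g_r(x,y)=(x/r,\,y/\eta).\]
The sequence $(g_r(X_n))_n$ is surrounding, and $g_r(p_n)\to(1/r,0)$. Hence we can choose $n=n(r)$ such that the set $X'_r=g_r(X_n)$ has the following properties.
\begin{enumerate}[(i)]
\item It misses $\Delta$.
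\item Its $m+1$ points $g_r(C_n\cup\{p_n\})$ have norm at most $2/r$.
\item When the plane is divided into $r$ cones of equal angle, each of them contains at least $r$ points of $X'_r$ of norm at least $1$.
\end{enumerate}
Every fixed cone contains one of the cones in (iii) once $r$ is large. So $(X'_r)_r$ is the required sequence for $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For each $m\geq3$, Lemma~\ref{lem-cluster} provides a free set $W_m$ that misses $\Delta$, has $m$ points in the unit disc, and has at least $m$ points of norm at least $1$ in each of $m$ equal cones dividing the plane. The sequence $(W_m)$ is surrounding and misses $\Delta$, but it is not locally bounded. This contradicts Lemma~\ref{lem-local}. Hence the size of free sets is bounded.
\end{proof}

\end{document}
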